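\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Closed CMC bubbletons of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed CMC surfaces in $\R^3$ and closed minimal surfaces in $S^3$, of every genus $g\ge2$, with arbitrarily many non--congruent closed iterated simple factor dressings. This answers a question of Bobenko, Heller and Schmitt. For a dense set of mean curvatures we also find resonance points on multiple covers of higher genus CMC surfaces in $S^3$. These give continuous families of closed CMC surfaces with fixed mean curvature, area and conformal type.
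\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the closing problem for simple factor dressing on compact immersed surfaces of constant mean curvature (CMC) and genus at least two. A CMC surface $f$ in $\R^3$ or $S^3$ has an associated family of flat connections $d_\lambda$, $\lambda\in\C_*=\C\setminus\{0\}$. A line of $d_\mu$--parallel sections, $0<|\mu|<1$, determines algebraically a second CMC surface, a \emph{simple factor dressing} of $f$. In $\R^3$ this is the $\mu$--Darboux transform, up to passing to the parallel surface \cite{BDLQ}. The new surface closes if the line is invariant under the holonomy of $d_\mu$. If every line is invariant, $\mu$ is a \emph{resonance point}.

The resonance points of the round cylinder give the \emph{bubbletons} of Sterling and Wente \cite{SW}. Cho, Leschke and Ogata \cite{CLO} showed that Delaunay surfaces acquire further resonance points on multiple covers, namely where the Floquet exponent is rational, and they combined such points by Bianchi permutability. Dressings of other non--compact surfaces, such as $n$--noids, are studied in \cite{KSS,DK}.

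On a compact surface of higher genus the holonomy is generically irreducible, so an invariant line is exceptional. Heller \cite{Heller} proved that simple factor dressing generates all isospectral deformations of such minimal surfaces in $S^3$. This leaves open whether any exist. Bobenko, Heller and Schmitt \cite{BHS2} observed that the surfaces they study have no dressings, and asked for ``an example of a compact minimal (or CMC) surface of genus at least 2 which actually allows for non-trivial dressing transformations''. We know of no earlier example.

We give examples in every genus $g\ge2$, both with $H=1$ in $\R^3$ and with $H=0$ in $S^3$. For each $l$ we find a closed surface which can be dressed at $l$ spectral parameters. Bianchi permutability then gives $2^l$ closed immersions of the same Riemann surface with the same area. Their number remains unbounded in $l$ modulo isometries and reparametrisations (Theorem~\ref{thm:main}).

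The idea is to use the mechanism of \cite{CLO} on a long neck inside a compact surface. We join two hypergeometric systems by such a neck (Section~\ref{sect:neck}). Each of them is reducible at certain rational values of the Floquet exponent, that is, at resonance points of multiple covers of the neck. We prescribe that the two invariant lines agree at finitely many of these points, and we solve the unitarity problem under this constraint (Section~\ref{sect:data}). Finitely many real closing conditions remain (Section~\ref{sect:closed}).

If the Floquet exponent takes such a value at a critical point, we can make the whole holonomy finite there. As in \cite{CLO}, a multiple cover then has a resonance point (Section~\ref{sect:res}). For a dense set of mean curvatures this yields two--parameter families of closed higher genus CMC surfaces in $S^3$ with fixed mean curvature, area and conformal type (Theorem~\ref{thm:res}).

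Closed surfaces of these genera were first constructed by Lawson \cite{Lawson} in $S^3$ and by Kapouleas \cite{Kap1,Kap2} in $\R^3$. We use the loop group method of \cite{DPW}. In this method hypergeometric potentials appear in \cite{SKKR}, Fuchsian potentials on the four--punctured sphere in \cite{BHS1,HHT}, and degenerating necks in \cite{Traizet}. Our monodromy asymptotics are a version of those of Jimbo \cite{Jimbo}.

\section{Background}\label{sect:back}

We collect what we need about associated families and dressing; see \cite{Bob,Hitchin,BDLQ,Heller} for the general theory.

\subsection{CMC surfaces and flat connections}

Let $M$ be a compact Riemann surface and fix $\lambda_1\in S^1$. By an \emph{associated family} we mean a family of flat connections
\begin{equation}\label{eq:family}
d_\lambda=d+(\lambda^{-1}-\lambda_1^{-1})\Phi-(\lambda-\lambda_1)\Phi^*,\qquad\lambda\in\C_*,
\end{equation}
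on $M\times\C^2$, where $\Phi$ is a nowhere vanishing nilpotent $(1,0)$--form. Let $G_\lambda$ be the parallel frame on the universal cover which is $\Id$ at a base point. The Sym--Bobenko formulas \cite{Bob} state the following.
\begin{itemize}
\item[(R)] If the holonomy of $d_\lambda$ is $\Id+O((\lambda-\lambda_1)^2)$, then $f=i\lambda\partial_\lambda G_\lambda|_{\lambda_1}$ is a conformal immersion of $M$ into $\mathfrak{su}(2)=\R^3$. It has $H=1$ for a fixed scaling of the metric.
\item[(S)] If $d_{\lambda_2}$ has trivial holonomy, $\lambda_2\in S^1\setminus\{\lambda_1\}$, then $f=G_{\lambda_2}$ is a conformal CMC immersion of $M$ into $\mathrm{SU}(2)=S^3$ with $|H|=|\lambda_1+\lambda_2|/|\lambda_1-\lambda_2|$.
\end{itemize}
Here $\Phi$ is a constant multiple of the $(1,0)$--part of $df$, respectively of $df\,f^{-1}$. Hence the area is a fixed multiple of $\|\Phi\|^2_{L^2}$. Moreover, \emph{congruent} immersions, that is, those which differ by an orientation preserving isometry, have families which are conjugate by a constant in $\mathrm{SU}(2)$.

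We say that $f_1$ and $f_2$ have the \emph{same shape} if $f_2=A\circ f_1\circ\phi$ for an isometry $A$ and a diffeomorphism $\phi$ of $M$. Then $\phi$ is conformal or anticonformal. By the Hurwitz bound, in genus $g\ge2$ at most $336(g-1)$ pairwise non--congruent conformal immersions of $M$ have the same shape.

We will produce associated families by the Iwasawa factorisation.

\begin{theorem}[\cite{McIntosh}, see also \cite{SKKR}]\label{thm:iwasawa}
Let $0<r<1$. A smooth loop $\Psi$ in $\mathrm{SL}(2,\C)$ on $|\lambda|=r$ factors as $\Psi=\Psi_+F$, where $\Psi_+$ extends holomorphically to $|\lambda|<r$, and $F$ extends holomorphically to $r<|\lambda|<1/r$ and is unitary on $S^1$. The factors are unique up to a constant in $\mathrm{SU}(2)$. They are unique and depend smoothly on $\Psi$ if $\Psi_+(0)$ is required to be lower triangular with positive diagonal.
\end{theorem}

\subsection{Simple factor dressing}

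\begin{definition}
A parameter $\mu$ with $0<|\mu|<1$ is a \emph{dressing point} if $d_\mu$ has a parallel line subbundle $L$ over $M$. It is a \emph{resonance point} if the holonomy of $d_\mu$ lies in $\{\pm\Id\}$.
\end{definition}

Given $\mu$ and $L$, put
\[
r_\lambda=\pi_L+\frac{(\lambda-\mu)(1-\bar\mu\lambda_1)}{(1-\bar\mu\lambda)(\lambda_1-\mu)}\,\pi_{L^\perp},\qquad
\hat d_\lambda=r_\lambda^{-1}\circ d_\lambda\circ r_\lambda,
\]
with the orthogonal projections $\pi_L,\pi_{L^\perp}$. Since $L$ is $d_\mu$--parallel and $L^\perp$ is $d_{1/\bar\mu}$--parallel, $\hat d_\lambda$ has no poles in $\C_*$. It is unitary on $S^1$, and so it has the form \eqref{eq:family} with $\hat\Phi=r_0^{-1}\Phi r_0$. As $r_\lambda$ is holomorphic and invertible near $S^1$, conditions (R) and (S) are preserved. The resulting immersion $\hat f$ of $M$ is the \emph{simple factor dressing} of $f$.

The area is preserved as well. Write $\Phi$ in blocks with respect to $L\oplus L^\perp$. The second fundamental form of $L$ for $d=d_{\lambda_1}$ is $(\lambda_1^{-1}-\mu^{-1})\Phi_{21}+(\mu-\lambda_1)\Phi_{12}^*$. Since $L$ is flat it has degree zero, so the two summands have the same $L^2$--norm. Thus $\|\Phi_{21}\|=|\mu|\,\|\Phi_{12}\|$, and conjugation by $r_0$ only interchanges $\|\Phi_{21}\|$ and $\|\Phi_{12}\|$.

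\begin{prop}\label{prop:cube}
Assume that $d_\lambda$ satisfies {\rm(R)} or {\rm(S)} and is irreducible for infinitely many $\lambda$.
\begin{enumerate}
\item Distinct dressing points $\mu_1,\dots,\mu_l$ give pairwise non--congruent immersions $f_S$ of $M$, $S\subset\{1,\dots,l\}$, such that $f_\emptyset=f$ and, for $j\notin S$, $f_{S\cup\{j\}}$ is a simple factor dressing of $f_S$ at $\mu_j$.
\item A resonance point gives a continuous family of pairwise non--congruent simple factor dressings, parametrised by $\CP$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix parallel bundles $L_j$. A simple factor at one point is invertible at the others and carries the $L_j$ along. Successive dressing therefore gives a rational gauge $r_S$ which is holomorphic in the unit disc, unitary on $S^1$, and equal to $\Id$ at $\lambda_1$. Its determinant has simple zeros exactly at the $\mu_j$, $j\in S$, and there the image of $r_S$ is $L_j$. If $r$ and $r'$ both have these properties, then $r^{-1}r'$ is holomorphic and invertible in the disc and unitary on $S^1$, so it is constant by reflection. Hence the order of the steps is irrelevant, which is Bianchi permutability.

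If $f_S$ and $f_{S'}$ are congruent, then $r_{S'}Qr_S^{-1}$ is $d_\lambda$--parallel for some $Q\in\mathrm{SU}(2)$. It is scalar for infinitely many $\lambda$, and hence for all $\lambda$. So $\det r_{S'}/\det r_S$ is the square of a rational function, and $S=S'$. In (2) the same argument gives $r'Q=\pm r$ for the simple factors of $L'$ and $L$. Comparing images at $\mu$ shows $L'=L$.
\end{proof}

\section{Hypergeometric systems joined by a neck}\label{sect:neck}

We begin with the differential equation from which all our surfaces are built. Fix an integer $n\ge3$ and put
\[
\theta=\frac12-\frac1{2n},\qquad \sigma_\pm=\frac14\pm\frac1{2n},\qquad
\Delta(\sigma)=1-\frac{\cos^2(\pi/n)}{\sin^2(2\pi\sigma)} .
\]
The function $\Delta$ has simple zeros at $\sigma_\pm+\frac12\Z$, poles at $\frac12\Z$, and is positive on $(\sigma_-,\sigma_+)$. Let $\mathcal E$ be the set of these zeros and poles. For $\sigma,t\in\C_*$ let
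\begin{gather*}
A=\mat01{\sigma^2}0,\qquad X=\mat{\frac14}0{\theta^2-\frac1{16}-\sigma^2}{-\frac14},\\
B=\frac12\mat{1+t}{(t-1)/\sigma}{\sigma(1-t)}{-1-t}.
\end{gather*}
The eigenvectors $e_\pm=(1,\pm\sigma)^t$ of $A$ satisfy $Be_+=te_-$ and $Be_-=e_+$. So $B$ anticommutes with $A$, and $B^2=t\Id$. For small $q>0$ we consider the system $d\psi=\xi\psi$ with
\begin{equation}\label{eq:xi}
\xi=\xi(\sigma,t,q)=\Big(\frac Az+\frac X{z-1}+\frac{q\,BXB^{-1}}{z(z-q)}\Big)dz .
\end{equation}
The map $(S\psi)(z)=B\psi(q/z)$ takes solutions to solutions. The residues have eigenvalues $\pm\frac14$ at $z=q,1$ and $\pm\theta$ at $z=0,\infty$.

We consider solutions along the negative real axis. Let $Z_0,Z,Z_\infty$ be their analytic continuation around the positively oriented circles of radius $\frac q2,\frac12,2$. These three loops freely generate the fundamental group of $\CP\setminus\{0,q,1,\infty\}$. The local monodromies at $q$ and $1$ are conjugate to $Z_0^{-1}Z$ and $Z^{-1}Z_\infty$. Hence
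\begin{equation}\label{eq:traces}
\tr Z_\infty=-2\cos(\pi/n),\qquad \tr(Z^{-1}Z_\infty)=0 .
\end{equation}
We say that a triple has \emph{coordinates} $(\tilde\sigma,s)$, $2\tilde\sigma\notin\Z$, if in some basis
\begin{equation}\label{eq:triple}
Z=\mat{e^{2\pi i\tilde\sigma}}00{e^{-2\pi i\tilde\sigma}},\qquad
Z_\infty=\mat{a_+}bc{a_-},\qquad Z_0=\mat{a_+}{b/s}{sc}{a_-},
\end{equation}
where
\begin{equation}\label{eq:abc}
a_\pm=\pm ie^{\pm2\pi i\tilde\sigma}\,\frac{\cos(\pi/n)}{\sin(2\pi\tilde\sigma)},\qquad bc=-\Delta(\tilde\sigma).
\end{equation}
For this $Z$, the relations \eqref{eq:abc} are equivalent to \eqref{eq:traces} and $\det Z_\infty=1$.

To compute the coordinates of \eqref{eq:xi}, let $\sigma$ vary near a compact subset of $\C\setminus\mathcal E$. In the basis $e_\pm$ the matrix $qBXB^{-1}$ is linear in
\[
\varepsilon=(q,\,qt,\,q/t).
\]
On $|z|\ge\frac12$ we may thus regard $\xi$ as a holomorphic function of $\sigma$ and of a small free parameter $\varepsilon\in\C^3$. For $\varepsilon=0$ the system is hypergeometric, with Frobenius solutions $(-z)^{\pm\sigma}(e_\pm+O(z))$, and $Z$ has distinct eigenvalues. For small $\varepsilon$ we therefore have Floquet solutions
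\[
\psi_\pm=(-z)^{\pm\tilde\sigma}p_\pm(z),\qquad\tilde\sigma=\sigma+O(\varepsilon),
\]
with $p_\pm$ single valued on $|q|<|z|<1$. We normalise them so that the constant Laurent coefficient of $p_\pm$ has $e_\pm$--component $1$. Then $\tilde\sigma$ and the entries of $Z_\infty$ in the basis $\psi_\pm$ are holomorphic in $(\sigma,\varepsilon)$. Its off--diagonal entries $b,c$ are non--zero by \eqref{eq:abc}, and we put $\gamma=-b/c$. Complex conjugation reverses the circle $|z|=2$. Hence conjugating $(\sigma,\varepsilon)$ replaces $(\tilde\sigma,b,c)$ by $(\overline{\tilde\sigma},-\bar b,-\bar c)$.

The solution $S\psi_\pm$ has Floquet exponent $\mp\tilde\sigma$, so it is a multiple of $\psi_\mp$. The substitution $z\mapsto q/z$ does not change constant Laurent coefficients. Therefore
\[
S\psi_+=tq^{\tilde\sigma}\psi_-,\qquad S\psi_-=q^{-\tilde\sigma}\psi_+ .
\]
Since $Z_0=SZ_\infty^{-1}S^{-1}$, we arrive at the following.

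\begin{theorem}\label{thm:mon}
Near any compact subset of $(\C\setminus\mathcal E)\times\{0\}\subset\C\times\C^3$ there are holomorphic functions $\tilde\sigma$ and $\gamma\ne0$, commuting with complex conjugation, such that $\tilde\sigma(\sigma,0)=\sigma$ and such that, for small $\varepsilon=(q,qt,q/t)$, the monodromy of \eqref{eq:xi} has coordinates
\[
\tilde\sigma=\tilde\sigma(\sigma,\varepsilon),\qquad s=\gamma(\sigma,\varepsilon)\,q^{2\tilde\sigma}\,t .
\]
\end{theorem}

Replacing $(\sigma,t)$ by $(-\sigma,1/t)$ divides $B$ by $t$, and so leaves $\xi$ unchanged. We will also need the limits $\sigma\to0,\infty$. Write $e_{21}=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:ends}
Let $\sigma(x)$ be odd with a simple zero or pole at $x=0$. Let $t(x)$ be holomorphic with $t(-x)=1/t(x)$ and $t(0)=1$. Then $B/(1+t)$ is holomorphic in $x^2$ and invertible near $0$. In the case of a zero, $\xi$ is holomorphic in $x^2$. In the case of a pole,
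\begin{equation}\label{eq:pole}
\xi=\sigma^2e_{21}\frac{(q-1)\,dz}{(z-q)(z-1)}+(\text{holomorphic in }x^2).
\end{equation}
\end{lemma}

\begin{proof}
The function $\kappa=(t-1)/((t+1)\sigma)$ is even. In both cases $\kappa$ and $\sigma^2\kappa$ are holomorphic, and $\sigma^2\kappa^2=O(x^2)$. The claims follow from
\[
\frac{2B}{1+t}=\mat1\kappa{-\sigma^2\kappa}{-1},\qquad
Be_{21}B^{-1}=\frac1{1-\sigma^2\kappa^2}\mat\kappa{\kappa^2}{-1}{-\kappa},
\]
since $X+\sigma^2e_{21}$ is constant.
\end{proof}

\section{Spectral data for long necks}\label{sect:data}

We now let $\sigma$ and $t$ depend on a variable $w$, which will be an affine function of $\lambda+\lambda^{-1}$. We use the system \eqref{eq:xi} only on a part of the $w$--sphere. On the rest we prescribe the monodromy directly. A function is called \emph{symmetric} if it commutes with complex conjugation.

\subsection{Two model exponents}

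Each model consists of a double cover $Y$ of the $w$--sphere with involution $\iota$, a sheet $W\subset Y$, and functions $\sigma$ and $v_0$ on $W$.

\medskip
\noindent{\bf Rational model.} Here $Y$ is given by $y^2=w$, $W=\C\setminus(-\infty,0]$, $\sigma=y=\sqrt w$ and $v_0=0$. This is the form of the Floquet exponent of a Delaunay surface, see \cite{CLO}. In this model everything below which involves $\Gamma$ is to be omitted.

\medskip
\noindent{\bf Elliptic model.} Here the exponent has a critical point. For $0<\alpha<\pi$ let $Y$ be given by $y^2=w(w^2-2w\cos\alpha+1)$, and put
\[
\Gamma=\{e^{i\phi}:|\phi|\le\alpha\},\qquad W=\C\setminus\big((-\infty,0]\cup\Gamma\big),
\]
with $y>0$ on $(0,1)$. Then $y<0$ on $(1,\infty)$. On the inner side of $\Gamma$ we have $y=w\varrho$ with $\varrho=\sqrt{2\cos\phi-2\cos\alpha}$. Define
\[
w_c=\int_0^\alpha\frac{\cos\phi\,d\phi}\varrho\Big/\int_0^\alpha\frac{d\phi}\varrho,\qquad
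\sigma=C_1\int_0^w\frac{w_c-w}y\,dw .
\]
We have $\cos\alpha<w_c<1$, and $w_c\to-1$ as $\alpha\to\pi$. Let $\alpha_1$ be the smallest angle with $w_c=\frac14$, and assume $\alpha\le\alpha_1$.

On the inner side of $\Gamma$,
\begin{equation}\label{eq:arc}
d\sigma=C_1\big(\sin\phi+i(w_c-\cos\phi)\big)\frac{d\phi}\varrho .
\end{equation}
Hence $\sigma$ is single valued on $W$, and $\sigma(e^{\pm i\alpha})=C_1(J_1-J_2+2k)$, where
\[
k=\sin\frac\alpha2,\qquad J_1=\int_0^{w_c}\frac{w_c-w}y\,dw,\qquad J_2=\int_{w_c}^1\frac{w-w_c}y\,dw .
\]
On $(0,1)$ we have $y=\sqrt w\,|w-e^{i\alpha}|$, and $(w-\cos\alpha)/|w-e^{i\alpha}|$ increases to $k$. So $J_2<2k(1-\sqrt{w_c})\le k$. We can therefore choose $C_1>0$ with $\sigma(e^{\pm i\alpha})=\frac12$. Then $\sigma$ continues as an odd function on $Y$ across $[-\infty,0]$, with a simple pole at $\infty$, and $\sigma-\frac12$ continues as an odd function across $\Gamma$.

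The critical value is
\[
\sigma(w_c)=\frac{J_1}{2(J_1+2k-J_2)} .
\]
It is real analytic in $\alpha$. It tends to $\frac12$ as $\alpha\to0$, since then $k\to0$ while $J_1\ge\frac23w_c^{3/2}$. If it exceeds $\frac14$, then $J_1>k>J_2$. This is impossible at $\alpha_1$, where $J_1\le\frac29$ and $k^2>\frac38$. Hence $\sigma(w_c)-\sigma_+$ has an isolated zero $\alpha_*$ at which it changes sign.

Near $\alpha_*$ we have $J_1>J_2$. By \eqref{eq:arc}, $\Re\sigma$ increases along the inner side of $\Gamma$ from $C_1(J_1-J_2)>0$ at $w=1$ to $\frac12$ at the end points. On the outer side $\sigma$ is replaced by $1-\sigma$. Thus $\sigma^2$ has winding number zero around $\Gamma$. It has a single simple pole in $\CP\setminus\Gamma$, so its only zero there is $w=0$. This proves:

\begin{lemma}\label{lem:model}
For $\alpha$ near $\alpha_*$ the function $\sigma$ has no zero in $W$, and it increases on $(1,\infty)$ from a value less than $1$ to $\infty$. The function $\sin(2\pi\sigma)/y$ is holomorphic in $w$ and non--zero near $\Gamma$.
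\end{lemma}

We assume from now on that $\alpha$ is near $\alpha_*$. Since $dw/y$ is imaginary along both cuts, a suitable multiple $v_0$ of $\Re\int_0^wdw/y$ is $0$ on $(-\infty,0]$ and $\frac12$ on $\Gamma$. It has the same two odd continuations as $\sigma$, and $0<v_0<\frac12$ on $W$.

\subsection{Gluing data}

Let $I=[w_-,w_+]\subset W$ be a real interval. We identify the unit disc with $\CP\setminus I$ by
\begin{equation}\label{eq:lambda}
w=\frac{w_++w_-}2+\frac{w_+-w_-}4\,(\lambda+\lambda^{-1}).
\end{equation}
Choose smooth symmetric Jordan domains $D_0\supset I$, $D_\Gamma\supset\Gamma$ and $D_1,\dots,D_l$ with disjoint closures in $\C\setminus(-\infty,0]$. We take $D_\Gamma$ so thin that $\sin(2\pi\sigma)/y\neq0$ on its closure. Let $U_j\subset D_j$ be a symmetric open collar of $\partial D_j$. We require that $\overline{U_j}$ avoids $I$, $\Gamma$ and the discrete set $\sigma^{-1}(\mathcal E)$. Put
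\[
D=\bigcup D_j,\qquad U=\bigcup U_j\subset W,\qquad\Omega=(\CP\setminus D)\cup U .
\]
Let $\tilde\Omega$ and $\tilde D$ be the parts of $Y$ over $\Omega$ and over $D\setminus I$.

\begin{definition}\label{def:data}
\emph{Gluing data} consist of a small $q>0$ and symmetric functions
\[
\sigma_\Omega=\sigma+y\,\omega_\Omega,\qquad\sigma_D=\sigma+y\,\omega_D,\qquad t\colon\tilde\Omega\to\C_*,\qquad s\colon\tilde D\to\C_* .
\]
Here $\omega_\Omega$ and $\omega_D$ are holomorphic on $\Omega$ and $D$ with $\omega_\Omega(\infty)=0$, and $t,s$ are holomorphic with $t\circ\iota=1/t$, $s\circ\iota=1/s$. We require:
\begin{enumerate}
\item $\sigma_\Omega/\sigma$ has no zero on $\Omega$, and $\sin(2\pi\sigma_D)/y$ has none on $D_\Gamma$;
\item $t(0)=t(\infty)=1$, and $s=1$ at the end points of $\Gamma$;
\item $|s|\to1$ at $I$;
\item on $U$ we have $\sigma_D\notin\mathcal E$, and the monodromy of $\xi(\sigma_\Omega,t,q)$ has coordinates $(\sigma_D,s)$.
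\end{enumerate}
\end{definition}

Write $q=e^{-T}$. For large $T$, Theorem~\ref{thm:mon} suggests $\log|s|-\log|t|\approx-2T\Re\sigma$. Accordingly, let $\eta$ be the odd harmonic function on $Y$, slit along the two copies of $I$, with boundary values $\sigma-v_0$ on $I\subset W$. Put
\[
v=v_0+\eta,\qquad\nu=(\nu_0,\nu_\Gamma),\qquad\nu_j=\frac1\pi\oint_{U_j}d^cv ,
\]
where $d^c\Re F=d\Im F$ for holomorphic $F$. We let $\alpha$ and $I$ depend continuously on a point of a compact box $\mathcal P$, and keep the domains $D_j,U_j$ fixed.

\begin{prop}\label{prop:glue}
Assume $|v|<\frac12$ on $\overline U$ throughout $\mathcal P$. Then there are constants $T_0,C$ and a residue class modulo $4$ of integer vectors $K=(K_0,K_\Gamma)$, called \emph{admissible}, with the following property. For each admissible $K$ there are a symmetric function $\sigma_D=\sigma+y\omega_D$, a harmonic function $u_D$ on $\tilde D$ vanishing at $I$, and a real vector $m=(m_0,m_\Gamma)$, all depending continuously on a point of $\mathcal P\times[T_0,\infty)$, such that
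\begin{equation}\label{eq:est}
|\sigma_D-\sigma|\le C/T,\qquad|u_D-2T(v-\Re\sigma)|\le C,\qquad|m-T\nu|\le C .
\end{equation}
Wherever $m=K$, the functions $\sigma_D$ and $u_D=\log|s|$ belong to gluing data with $q=e^{-T}$.
\end{prop}

\begin{proof}
All constants below are independent of $T$, $K$ and the point of $\mathcal P$.

\emph{Linear problems.} By Cauchy's formula a bounded holomorphic function on $U$ is uniquely of the form $\omega_D-\omega_\Omega$ with $\omega_\Omega(\infty)=0$. Similarly, extend a bounded harmonic function $h$ on $U$ oddly to $\iota U$. It is uniquely of the form $u_D-u_\Omega$, with bounded harmonic functions on $\tilde D$ and $\tilde\Omega$ such that $u_D=0$ at $I$. Uniqueness is the maximum principle. For existence take a cut--off function $\chi$ on $U$ which is $1$ near the inner boundaries and $0$ near $\partial D$. Let $u$ solve $dd^cu=dd^c(\chi h)$ on the slit surface with zero boundary values, and put $u_\Omega=u-\chi h$, $u_D=u+(1-\chi)h$.

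Both solution operators are bounded in the supremum norm and preserve symmetry, and $u_D,u_\Omega$ are odd. They depend continuously on the point of $\mathcal P$, because the Green's function of the slit surface does. Near $I$ this is understood in the coordinate $\lambda$. By reflection it includes the derivatives of $u_D$ on $|\lambda|=1$.

\emph{The ansatz.} The unknowns are bounded symmetric holomorphic functions $h_1,h_2$ on $U$ in the unit ball of the norm $T^2\sup|h_1|+\sup|h_2|$. With $\gamma_0=\gamma(\sigma,0)$ we solve
\[
\omega_D-\omega_\Omega=h_1,\qquad u_D-u_\Omega=-2T\Re\sigma+\log|\gamma_0|+\Re h_2 ,
\]
and we put $m_j=\frac1{2\pi}\oint_{U_j}d^cu_\Omega$. The term $-2T\Re\sigma$ contributes exactly $2Tv$ to $u_\Omega$ and $2T(v-\Re\sigma)$ to $u_D$. This gives \eqref{eq:est} and $u_\Omega=2Tv+O(1)$. Condition (1) of Definition~\ref{def:data} holds for large $T$, because $\omega_D$ and $y\omega_\Omega/\sigma$ are $O(T^{-2})$. For $1\le j\le l$ the function $u_D$ is harmonic on all of $D_j$. So $m_j$ is then a fixed integer, namely minus the winding number of $\gamma_0$ along $U_j$.

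For $j=0,\Gamma$ fix a real point $p_j\in D_j\setminus\overline{U_j}$. The function
\[
u=u_\Omega+\sum_{j=0,\Gamma}(K_j-m_j)\log\Big|\frac{\sqrt w-\sqrt{p_j}}{\sqrt w+\sqrt{p_j}}\Big|
\]
is harmonic, odd and symmetric on $\tilde\Omega$, and the periods of $d^cu$ along the collars lie in $2\pi\Z$. Since $\tilde\Omega$ is planar, the collars generate its homology. Hence $u=\log|t|$ for a unique holomorphic $t$ with $t(\infty)=1$. This $t$ is symmetric, satisfies $t\circ\iota=1/t$, and has winding numbers $K_0,K_\Gamma$ along $U_0,U_\Gamma$.

A change of $h_2$ changes $\log t|_U$ by a bounded real linear operator. For the real part we have seen this. For the imaginary part use interior gradient estimates for $u_\Omega$ away from the inner boundaries of the collars. Near those boundaries use them for $u_D$, together with the equation for $u_D-u_\Omega$.

\emph{The fixed point.} Let $m^0$ be the value of $m=(m_0,m_\Gamma)$ for $h_2=0$, and suppose $|m^0-K|\le3$. Then $\log|t|=2Tv+O(1)$ on $U$. Since $|v|<\frac12$, there is a $\delta>0$ such that $\varepsilon=(q,qt,q/t)$ and its Lipschitz constant with respect to $h_2$ are $O(e^{-\delta T})$. Using Theorem~\ref{thm:mon} we define
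\[
\mathcal F(h_1,h_2)=\Big(\frac{\tilde\sigma(\sigma_\Omega,\varepsilon)-\sigma_\Omega}y,\ \
\log\frac{\gamma(\sigma_\Omega,\varepsilon)}{\gamma_0}-2T\big(\tilde\sigma(\sigma_\Omega,\varepsilon)-\sigma\big)\Big).
\]
The first component and its Lipschitz constant are $O(e^{-\delta T})$, because $\tilde\sigma(\cdot,0)$ is the identity. The second is $O(T\sup|h_1|+Te^{-\delta T})$. Its Lipschitz constant is $O(T)$ in $h_1$ and $O(Te^{-\delta T})$ in $h_2$. In our norm both $\mathcal F$ and its Lipschitz constant are therefore $O(1/T)$.

Multiply $\mathcal F$ by a continuous cut--off function of $|m^0-K|$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $T_0$ this gives a contraction of the unit ball for every point of $\mathcal P\times[T_0,\infty)$. Its fixed point is continuous in the parameters and has norm $O(1/T)$. It defines $\sigma_D$, $u_D$ and $m$.

Now let $m=K$. Then $|m^0-K|=O(1/T)$, so the cut--off is $1$, and $\log|t|=u_\Omega$. Put $s=\gamma_0q^{2\sigma}e^{h_2}t$ on $U$. The fixed point equation says
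\[
\sigma_D=\tilde\sigma(\sigma_\Omega,\varepsilon),\qquad s=\gamma(\sigma_\Omega,\varepsilon)\,q^{2\sigma_D}t ,
\]
which is (4). We have $\log|s|=u_D$, and each collar generates the fundamental group of its component of $\tilde D$. Hence $s$ extends to these components, and (3) holds. On the other components we define it by $s\circ\iota=1/s$.

\emph{The signs.} On $\Omega\cap(0,\infty)$ the function $t$ is real, and across $D_j$ its sign is multiplied by $(-1)^{m_j}$. Since $|t(0)|=1$, we get $t(0)=\pm(-1)^{K_0+K_\Gamma}$ with a fixed sign.

The winding number $N$ of $s$ along $U_\Gamma$ is $K_\Gamma$ plus a fixed integer. As $u_D$ is odd and symmetric, the four halves of the two sides of $\Gamma$ contribute equally to it, and $|s(e^{i\alpha})|=1$. So $s(e^{i\alpha})=\pm i^N$. The sign is that of $s$ just to the right of $w=1$, and it depends at most on the parity of $K_0$.

We choose the parity of $K_\Gamma$ so that $N$ is even, then that of $K_0$ so that $t(0)=1$, and finally $K_\Gamma$ modulo $4$ so that $s(e^{i\alpha})=1$. By symmetry (2) holds. The function $s\cdot(s\circ\iota)$ has modulus one over $D_\Gamma$, so it equals $1$ there as well.
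\end{proof}

To apply the proposition we need two facts about $\nu$.

\begin{lemma}\label{lem:nu}
If $\sigma-v_0$ does not change sign on $I$, then $\nu_0\ne0$. In the elliptic model let $I$ shrink to a point of $D_0\setminus\overline{U_0}$. Then $\eta\to0$ locally uniformly away from this point. In particular $|v|<\frac12$ on $\overline U$ for short $I$, $\nu_0\to0$, and $\nu_\Gamma$ has a non--zero limit.
\end{lemma}

\begin{proof}
Let $\eta_1$ be the odd harmonic function with boundary value $1$ on $I\subset W$. Green's formula gives $\oint d^c\eta=\oint\eta\,d^c\eta_1$ along this boundary circle, and $d^c\eta_1$ has a strict sign there by Hopf's lemma. As $\sigma-v_0$ is analytic and not constant, the first claim follows.

When $I$ shrinks, $\eta$ stays bounded. Any limit extends to an odd harmonic function on the compact surface $Y$, and so vanishes. Finally $\oint_{U_\Gamma}d^cv_0\neq0$, since $dw/y=i\,d\phi/\varrho$ on the inner side of $\Gamma$.
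\end{proof}

\section{Closed surfaces with many dressings}\label{sect:closed}

We first turn gluing data into a family of representations over the punctured $\lambda$--disc. The functions $\sigma_D$ and $s$ extend holomorphically across $|\lambda|=1$, where $\sigma_D$ is real and $|s|=1$. We assume
\begin{equation}\label{eq:beta}
\Delta(\sigma_D)=\beta^2\quad\text{on }D_0\setminus I,
\end{equation}
where $\beta$ is holomorphic, extends across $|\lambda|=1$, and is real there. We use the following holomorphic families of triples.

On $\Omega\setminus\{\infty\}$ we take the monodromy of $\xi=\xi(\sigma_\Omega,t,q)$ at the base point $z=-\frac12$. It is holomorphic in $w$, also at $w=0$, by Lemma~\ref{lem:ends}.

On $D_0\setminus I$ and near $|\lambda|=1$ we take \eqref{eq:triple} with coordinates $(\sigma_D,s)$ and $b=-c=\beta$. We call this representation $\rho_0$. It is unitary for $|\lambda|=1$.

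On $D_j$, $1\le j\le l$, we take \eqref{eq:triple} with coordinates $(\sigma_D,s)$ and any holomorphic factorisation $bc=-\Delta(\sigma_D)$. These domains will be chosen so that $2\sigma_D\notin\Z$ on them.

On $D_\Gamma$ we put
\[
Z_\infty=\mat{-e^{i\pi/n}}10{-e^{-i\pi/n}},\qquad Z=Z_\infty\mat i0x{-i},\qquad Z_0=QZ_\infty Q^{-1}.
\]
Here $x=x(w)$ is determined by $\tr Z=2\cos(2\pi\sigma_D)$, and
\[
Q=\frac{s^{1/2}+s^{-1/2}}2\,\Id-\frac{s^{1/2}-s^{-1/2}}{4i\sin(2\pi\sigma_D)}\,(Z-Z^{-1}).
\]
Since $s\circ\iota=1/s$ and $s=1$ at both end points of $\Gamma$, its winding number is even, and it has a square root with $s^{1/2}\circ\iota=s^{-1/2}$. So $Q$ is holomorphic in $w$ by Definition~\ref{def:data}(1). It has the eigenvalue $s^{\mp1/2}$ on the $e^{\pm2\pi i\sigma_D}$--eigenline of $Z$. As \eqref{eq:traces} holds, this triple has coordinates $(\sigma_D,s)$ on $U_\Gamma$.

On each collar we now have two families with the same coordinates and $bc\ne0$. Both can be brought holomorphically into the form \eqref{eq:triple} with $c=1$, so they are conjugate by a holomorphic matrix. These matrices define a vector bundle over a disc $|\lambda|<1+\epsilon$, which is trivial \cite[Theorem~30.4]{Forster}. A global frame gives a holomorphic family $\rho(\lambda)$, $\lambda\ne0$, which is holomorphically conjugate to each local family. On $\Omega$ the conjugation extends to $\lambda=0$.

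Near $|\lambda|=1$ we have $\rho=P\rho_0P^{-1}$. Multiply $P$ by a scalar function and, on the right, by a power of the unitary loop $\diag(\lambda,1)$, so that it has determinant one. Factor the result by Theorem~\ref{thm:iwasawa} with $r$ close to $1$, and absorb the positive factor into the frame. Then $\rho$ is unitary for $|\lambda|=1$, and it extends to $\C_*$ by reflection.

\begin{prop}\label{prop:surface}
Let $M\to\CP$ be a finite Galois cover, branched exactly over $0,q,1,\infty$ with orders $n,2,2,n$. Let $\Pi$ be the corresponding subgroup of the fundamental group. Assume that $\sigma_D$ is not constant on $I$, that $\rho_0(\lambda_1)$ maps $\Pi$ into $\{\pm\Id\}$, and that on $\Pi$
\[
\partial_\lambda\rho_0(\lambda_1)=0,\qquad\text{respectively}\qquad\rho_0(\lambda_2)=\rho_0(\lambda_1).
\]
Then $M$ carries an associated family which satisfies {\rm(R)}, respectively {\rm(S)}, and whose holonomy is $\rho|_\Pi$ up to signs. It is irreducible for infinitely many $\lambda$, on $M$ and on each finite cover of $M$.
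\end{prop}

\begin{proof}
For $\lambda$ near $0$ the global frame, scaled to have determinant one, is the initial value of a fundamental solution $\Psi$ of \eqref{eq:xi} with monodromy $\rho$. Factor $\Psi=\Psi_+F$ on a small circle. By uniqueness $F$ has monodromy $\rho$ as well. The form
\[
dF\,F^{-1}=\Psi_+^{-1}\xi\Psi_+-\Psi_+^{-1}d\Psi_+
\]
is holomorphic for $0<|\lambda|\le1$ and skew--Hermitian on $S^1$. By \eqref{eq:pole} it has a simple pole at $\lambda=0$, whose residue is a nowhere vanishing nilpotent $(1,0)$--form. Hence $G_\lambda=F_{\lambda_1}^{-1}F_\lambda$ is a parallel frame of a family \eqref{eq:family}. Along $\Pi$ it is multiplied on the right by $\rho(\lambda_1)^{-1}\rho(\lambda)$. So the family is defined on $M$ away from the branch points, and it satisfies the closing condition.

Over $z=1$ use the coordinate $x$ on $M$ with $x^2=z-1$, and put $p=\frac12$. The residue $X$ is lower triangular. Over $z=\infty$ use $x^n=1/z$ and put $p=-n\theta=\frac{1-n}2$. Here we first make the constant residue $-A-X$ upper triangular with diagonal $(-\theta,\theta)$. A constant lower unipotent conjugation does this, and it fixes $e_{21}$.

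In both cases the gauge $\diag(x^p,x^{-p})$ replaces the entries $\xi_{11},\xi_{12},\xi_{21}$ by
\[
\xi_{11}-p\,\frac{dx}x,\qquad x^{-2p}\xi_{12},\qquad x^{2p}\xi_{21}.
\]
These are holomorphic at $x=0$, and by \eqref{eq:pole} the $\lambda^{-1}$--coefficient of the last one does not vanish there. The points over $q$ and $0$ reduce to these cases by $z\mapsto q/z$ and the gauge $B/(1+t)$. All these gauges are holomorphic and invertible at $\lambda=0$. They therefore change $F$ only by a left factor independent of $\lambda$, and they do not change $G_\lambda$. Thus the family extends smoothly to $M$, with $\Phi$ nowhere zero.

For infinitely many $\lambda\in S^1$ the value $\sigma_D$ is irrational, and then all entries of $Z_\infty$ are non--zero. A subgroup of finite index contains loops with monodromies $Z^k$ and $Z_\infty Z^kZ_\infty^{-1}$ for some $k>0$. These matrices have no common eigenline.
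\end{proof}

It remains to solve $m=K$, \eqref{eq:beta} and the closing conditions. We use the Poincar\'e--Miranda theorem: a continuous map from a box in $\R^k$ to $\R^k$ has a zero if, for each $j$, its $j$--th component has opposite signs on the two faces orthogonal to the $j$--th axis.

Fix $g\ge2$ and $l\in\N$. In both cases below, $D_j$, $1\le j\le l$, is a small disc about the point of $(1,\infty)$ where $\sigma=\sigma_++j$. On it we choose $b=-\Delta(\sigma_D)$ and $c=1$. For large $T$ there is a real point $\mu_j$ in $D_j$ where $\sigma_D=\sigma_++j$. At this point $b=0$, so all three matrices \eqref{eq:triple} are lower triangular. Thus $\mu_1,\dots,\mu_l$ will be dressing points. We also note that if $\tilde\sigma=\sigma_\pm$ and $b=c=0$, then
\begin{equation}\label{eq:diag}
Z_0=Z_\infty=-\diag(e^{\pm i\pi/n},e^{\mp i\pi/n}),\qquad Z^{-1}Z_\infty=\diag(i,-i).
\end{equation}

\medskip
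\noindent{\bf Minimal surfaces in $S^3$.} Let $n=g+1$ and take the rational model. Let $D_0$ be a thin neighbourhood of $[\sigma_-^2,\sigma_+^2]$, and let $w_\pm$ range over short intervals about $\sigma_\pm^2$. Then $|v|\le\sqrt{w_+}<\frac12$ by the maximum principle, and $\nu_0\ne0$ by Lemma~\ref{lem:nu}. Take a large constant $C'$, and then a large admissible $K_0$ with the sign of $\nu_0$. By \eqref{eq:est} the Poincar\'e--Miranda theorem applies to
\[
\sigma_D(w_-)-\sigma_-,\qquad\sigma_D(w_+)-\sigma_+,\qquad m_0-K_0
\]
in the variables $w_-$, $w_+$ and $T\in[|K_0|/C',C'|K_0|]$.

At a common zero we have gluing data. By Rouch\'e's theorem $\Delta(\sigma_D)$ is $(w_+-w)(w-w_-)$ times a function without zeros on $D_0$, which is positive on $I$. Since $(w_+-w)(w-w_-)$ is a positive multiple of $(i\lambda-i\lambda^{-1})^2$, condition \eqref{eq:beta} holds with $\beta(\pm1)=0$. Hence $\rho_0(\pm1)$ is given by \eqref{eq:diag}.

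Let $\Pi$ be the kernel of the homomorphism onto $\Z_n\times\Z_2$ which sends the loops of $Z_0,Z,Z_\infty$ to $(1,0),(1,1),(1,0)$. At $\lambda=1$ and at $\lambda=-1$ an element of $\Pi$ is represented by the same word in $Z_\infty^n=(-1)^{n+1}\Id$ and $(Z^{-1}Z_\infty)^2=-\Id$. So Proposition~\ref{prop:surface} applies with $\lambda_1=1$, $\lambda_2=-1$, and gives a minimal surface. The cover has degree $2n$, and by the Riemann--Hurwitz formula its genus is $n-1=g$.

\medskip
\noindent{\bf CMC surfaces in $\R^3$.} Let $n=2g$ and take the elliptic model. Let $D_0$ be a small disc about $w_c(\alpha_*)$, and let $I=[w_+-\tau,w_+]$.

Consider first $\alpha=\alpha_*$ and $w_+=w_c$. For small $\tau$ the analytic function $\sigma-v_0$ does not change sign on $I$. By Lemma~\ref{lem:nu} we can choose $0<\tau_1<\tau_2$ such that $|v|<\frac12$ on $\overline U$ and $\nu_\Gamma\ne0$ for all $\tau\in[\tau_1,\tau_2]$, and such that $\nu_0/\nu_\Gamma$ has different values at $\tau_1$ and $\tau_2$. Fix a number $R$ strictly between these values. All these strict inequalities persist for $|\alpha-\alpha_*|\le\delta$ and $|w_+-w_c(\alpha)|\le\delta'$, if $\delta$ and $\delta'$ are small. We decrease $\delta'$ until $\sigma(w_+)-\sigma_+$ has opposite signs on the faces $\alpha=\alpha_*\pm\delta$.

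Choose $K$ admissible and large, with $K_\Gamma$ of the sign of $\nu_\Gamma$ and $K_0/K_\Gamma$ close to $R$. By \eqref{eq:est} the Poincar\'e--Miranda theorem applies to
\[
\sigma_D(w_+)-\sigma_+,\qquad\sigma_D'(w_+),\qquad\frac{m_0}{m_\Gamma}-\frac{K_0}{K_\Gamma},\qquad m_\Gamma-K_\Gamma
\]
in the variables $\alpha$, $w_+-w_c(\alpha)$, $\tau$ and $T\in[|K_\Gamma|/C',C'|K_\Gamma|]$.

At a common zero $m=K$, and $\sigma_D$ has a non--degenerate maximum at $w_+$ with value $\sigma_+$. By Rouch\'e's theorem $\Delta(\sigma_D)$ is $(w-w_+)^2$ times a function without zeros on $D_0$, which is positive on $I$. So \eqref{eq:beta} holds. By \eqref{eq:lambda},
\[
\beta=O((\lambda-1)^2),\qquad\sigma_D-\sigma_+=O((\lambda-1)^4).
\]
Since $s$ enters $\rho_0$ only in the products $\beta s^{\pm1}$, we get $\partial_\lambda\rho_0(1)=0$.

As $n$ is even, \eqref{eq:diag} shows that the image of $\rho_0(1)$ in $\mathrm{PSU}(2)$ is cyclic of order $n$. Let $\Pi$ be the kernel. Proposition~\ref{prop:surface} with $\lambda_1=1$ gives a closed CMC surface in $\R^3$. The cover has degree $n$, so its genus is $n/2=g$.

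\medskip
Together with Proposition~\ref{prop:cube} this proves our main result.

\begin{theorem}\label{thm:main}
Let $g\ge2$ and $l\in\N$. There are a compact Riemann surface $M$ of genus $g$ and $2^l$ pairwise non--congruent conformal immersions
\[
f_S\colon M\to\R^3,\qquad S\subset\{1,\dots,l\},
\]
with $H=1$ and equal area, such that $f_{S\cup\{j\}}$ is a simple factor dressing of $f_S$ whenever $j\notin S$. They have at least $2^l/(336(g-1))$ different shapes. The same statement holds for minimal immersions into $S^3$.
\end{theorem}

\section{Resonance points on multiple covers}\label{sect:res}

So far each dressing point provides one invariant line. To obtain a resonance point we move $I$ away from the critical point of the elliptic model, and we use the critical point for dressing instead.

Let $n=g+1$ and fix $0<\phi_1<\phi_2<\frac\pi2$. Let $w_0(\alpha)$ be the point of $(1,\infty)$ where $\sigma=\frac54$. Take $l=1$, and let $D_0$ and $D_1$ be small discs about $w_0(\alpha_*)$ and $w_c(\alpha_*)$. Since $\Delta(\frac54)>0$, condition \eqref{eq:beta} will hold with $\beta$ a function of $w$. We describe $I$ by its length $\tau$, an angle $\phi\in[\phi_1,\phi_2]$, and the point $w_*\in I$ which corresponds to $\lambda=e^{\pm i\phi}$. The closing condition involves
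\[
\Theta=\int_1^{e^{i\phi}}d^cu_D ,
\]
taken along the unit circle. For gluing data this is the change of $\arg s$.

Consider first $\alpha=\alpha_*$ and $w_*=w_0$, and let $\tau\to0$. The function $v-\Re\sigma$ vanishes for $|\lambda|=1$. For a suitable constant $c_0$ it is harmonic and uniformly bounded on $c_0\tau\le|\lambda|\le1$. By Lemma~\ref{lem:nu} its mean over the inner circle tends to $v_0(w_0)-\frac54\neq0$. In its Fourier expansion the coefficient $c_1$ of $\log|\lambda|$ is therefore of exact order $1/|\log\tau|$, and $|\nu_0|=2|c_1|$. The coefficient of $(|\lambda|^k-|\lambda|^{-k})e^{ik\arg\lambda}$ is $O((c_0\tau)^{|k|})$. So the radial derivative on the unit circle is $c_1+O(\tau)$, and
\begin{equation}\label{eq:phase}
\Big|\frac2{\nu_0}\int_1^{e^{i\phi}}d^c(v-\Re\sigma)\Big|\longrightarrow\phi
\end{equation}
uniformly in $\phi$. On any fixed box $\mathcal P$ with $\nu_0\neq0$, the left side differs from $|\Theta/m_0|$ by $O(1/T)$. This follows from \eqref{eq:est} and reflection in the unit circle.

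Choose $\tau_2$ so small that for $\tau\le\tau_2$ the error in \eqref{eq:phase} is less than $(\phi_2-\phi_1)/4$, that $|v|<\frac12$ on $\overline U$, and that $\nu_0,\nu_\Gamma\ne0$. By Lemma~\ref{lem:nu} there are $\tau_1<\tau_2$ and a number $R$ which strictly separates the values of $\nu_0/\nu_\Gamma$ at $\tau_1$ from those at $\tau_2$, for all $\phi$. As before, all this persists for $\alpha$ near $\alpha_*$ and $w_*$ near $w_0(\alpha)$.

Choose $K$ as in the Euclidean case, and an integer $K'$ with $\pi K'/|K_0|$ close to $(\phi_1+\phi_2)/2$. The Poincar\'e--Miranda theorem, in the variables $\alpha$, $w_*-w_0(\alpha)$, $\phi$, $\tau$ and $T$, gives a common zero of
\[
\sup_{D_1\cap\R}\sigma_D-\sigma_+,\quad\ \sigma_D(w_*)-\frac54,\quad\
\Big|\frac\Theta{m_0}\Big|-\frac{\pi K'}{|K_0|},\quad\
\frac{m_0}{m_\Gamma}-\frac{K_0}{K_\Gamma},\quad\ m_\Gamma-K_\Gamma .
\]

There $m=K$ and $\Theta\in\pi\Z$. By symmetry $s(1)=\pm1$, and hence $s(e^{i\phi})=s(e^{-i\phi})=\pm1$. So $\rho_0(e^{i\phi})=\rho_0(e^{-i\phi})$, and this representation is given by
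\[
Z=\mat i00{-i},\qquad Z_\infty=\mat{-\cos\frac\pi n}{\sin\frac\pi n}{-\sin\frac\pi n}{-\cos\frac\pi n},\qquad Z_0=Z_\infty^{\pm1},
\]
if we take $\beta>0$ on $I$. Its image in $\mathrm{PSU}(2)$ is dihedral of order $2n$. Applying Proposition~\ref{prop:surface} to the kernel gives a closed CMC surface $f\colon M\to S^3$ of genus $n-1=g$ with $|H|=\cot\phi$.

In $D_1$ the function $\sigma_D$ has a critical point with value $\sigma_+$. Let $\mu$ be its $\lambda$--coordinate. This point is a double zero of $\Delta(\sigma_D)$, and by Rouch\'e's theorem it is the only zero in $D_1$. We may therefore choose $b=-c=\sqrt{\Delta(\sigma_D)}$ on $D_1$. Then $\rho(\mu)$ is conjugate to \eqref{eq:diag}, so the projective holonomy group of $d_\mu$ is finite and cyclic. It becomes trivial on an unbranched cyclic cover of $M$, and Proposition~\ref{prop:cube} applies on this cover. As $\phi_1<\phi_2$ were arbitrary, we have shown:

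\begin{theorem}\label{thm:res}
Let $g\ge2$. For a dense set of $H>0$ there is a closed immersed surface of genus $g$ and constant mean curvature $H$ in $S^3$ which has a resonance point on a finite unbranched cyclic cover $\hat M$. The simple factor dressings at this point form a continuous family, parametrised by $\CP$, of pairwise non--congruent conformal immersions $\hat M\to S^3$ with mean curvature $H$ and equal area. Each shape occurs only finitely often in this family.
\end{theorem}

\begin{rem}
The angle $\phi$, and with it $H$, is used up by the closing condition. We therefore make no claim about continuous families of minimal surfaces in $S^3$ or of CMC surfaces in $\R^3$.
\end{rem}

\end{document}
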